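\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\title{Existence of Equilibrium with Incomplete Markets for Almost Every Asset Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An economy with incomplete markets may have no equilibrium, because the rank of the asset return matrix depends on prices. Existence is known to be generic when preferences are smooth and the horizon is finite. We obtain generic existence without either assumption. First, we consider two-period economies with arbitrary continuous, convex, strictly monotone preferences and arbitrary positive endowments. If there are at most two real assets, or if exactly one asset is missing, then an equilibrium exists for almost every asset structure. For the other numbers of assets we obtain a partial result. Second, we consider infinite-horizon economies with a bond and a stock. We show that an equilibrium without a bubble exists for a prevalent set of log-dividend processes, where earlier results gave a dense set. The proofs replace the transversality theorem with estimates that exclude sets of Nikodym type.
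\end{abstract}

\section{Introduction}
With complete markets and positive endowments, continuity, convexity and monotonicity of preferences guarantee a competitive equilibrium. Hart (1975) showed that this fails in the sequential model of Radner (1972) once short sales are unrestricted. The return on an asset that delivers commodities, or that can be resold, depends on prices. At some prices the returns become linearly dependent, budget sets shrink abruptly, and there may be no equilibrium.

The standard response is the theorem of Duffie and Shafer (1985): such failures occur only on a null set of endowments and asset payoffs. Its proof applies the transversality theorem to a finite system of smooth equations. This leaves out two important situations. The first is that of preferences with kinks or flat parts. Here Busch and Govindan (2004) found nonexistence that survives perturbations of endowments. The second is that of an infinite horizon with long-lived assets. Here Magill and Quinzii (1996) and Hern\'andez and Santos (1996) obtained existence for a dense set of asset payoffs, and a dense set may be negligible. We therefore ask: is existence still generic when transversality is unavailable?

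For two periods, we fix any convex economy, including its endowments, and vary only the payoffs of the assets. With $S$ states and $J$ assets, we show that an equilibrium exists for almost every asset structure if $J\le2$ or $J=S-1$ (Theorem \ref{T1}). For an infinite horizon, we treat the economy with a short-lived bond and a long-lived stock on an arbitrary event tree, and we strengthen density to prevalence (Theorem \ref{T2}).

The obstacle is geometric. Each candidate for an equilibrium is compatible with a linear subspace of asset structures, and it is a true equilibrium for almost every point of that subspace. These subspaces cover the whole parameter space. It is tempting to conclude that almost every parameter has an equilibrium, but the inference is invalid. Nikodym (1927) constructed a planar set of positive area each of whose points lies on a line that meets the set nowhere else. We must show that the set of economies without an equilibrium cannot be of this kind.

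Our answer is not complete. For $3\le J\le S-2$ we prove existence for almost every asset structure only under a proviso, namely that some pseudo-equilibrium has a transfer space in general position.

Section 2 introduces the model. Subsections 3.1 and 3.2 state the results for two periods and for an infinite horizon. Section 4 relates them to earlier work, and Section 5 concludes. All proofs are in Section 6.

\section{Notation and Definitions}
We write $|\cdot|$ for the maximum norm, $\vol$ for Lebesgue measure, $\one$ for a vector of ones, and $\spn V$ for the column space of a matrix $V$. A function $u$ is {\bf strictly increasing} if $x\ge y$ and $x\ne y$ imply $u(x)>u(y)$.

There is a spot market $s=0$ today, and there is one in each state $s=1,\dots,S$ tomorrow. Each has $n\ge2$ goods. Consumer $i\in\{1,\dots,H\}$ has a utility function $u_i$ on $\R^{n(S+1)}_+$ and an endowment $\omega_i$. We assume the following.
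\begin{description}
\item{(U)} Each $u_i$ is continuous, quasi-concave and strictly increasing, and $\omega_i\gg0$.
\end{description}
There are $J$ real assets, where $1\le J<S$. An {\bf asset structure} is a list $A=(A_1,\dots,A_S)\in\R^{nSJ}$ of $n\times J$ matrices. The column $A_s^j$ is the bundle that asset $j$ delivers in state $s$. At spot prices $p$, the {\bf return matrix} $V(p,A)$ is the $S\times J$ matrix with rows $p_s^TA_s$.

An {\bf equilibrium} consists of spot prices $p$, asset prices $q$, and plans $(x_i,\theta_i)$ with $\sum_ix_i=\sum_i\omega_i$ and $\sum_i\theta_i=0$, such that $(x_i,\theta_i)$ maximizes $u_i(x)$ over $x\ge0$ and $\theta\in\R^J$ subject to
\[p_0\cdot(x_0-\omega_{i0})+q\cdot\theta\le0,\qquad p_s\cdot(x_s-\omega_{is})\le p_s^TA_s\theta\quad(s\ge1).\]

For a $J$-dimensional subspace $L\subset\R^S$, let $B_i(p,L)$ be the set of $x\ge0$ such that, for some $w\in L$,
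\[p_0\cdot(x_0-\omega_{i0})+\one\cdot w\le0,\qquad p_s\cdot(x_s-\omega_{is})\le w_s\quad(s\ge1).\]
Let $\M$ be the set of triples $m=(x,p,L)$ such that $p\gg0$, $\one\cdot p=1$, $\sum_ix_i=\sum_i\omega_i$, and each $x_i$ maximizes $u_i$ on $B_i(p,L)$. This set does not depend on $A$. We call $m\in\M$ a {\bf pseudo-equilibrium} for $A$ if $\spn V(p,A)\subset L$, and a {\bf full} one if $\spn V(p,A)=L$.

A full pseudo-equilibrium is an equilibrium with $q=V(p,A)^T\one$. Indeed, the two budget sets coincide and all constraints bind. Hence the transfers $w$ sum to zero over consumers, and so do the unique portfolios that generate them.

Finally, $L$ is in {\bf general position} if its projection onto any $J$ coordinates is surjective.

\section{Main Results}
\subsection{Two Periods: Convex Preferences}

\begin{thm}\label{T1}
Fix any utility functions and endowments that satisfy (U). There is a null set of asset structures such that the following hold for every $A$ outside it.
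\begin{enumerate}[I)]
\item If $J\le2$ or $J=S-1$, then an equilibrium exists. Moreover, every pseudo-equilibrium for $A$ is a limit of full pseudo-equilibria for the same $A$.
\item For arbitrary $J$, every pseudo-equilibrium for $A$ whose subspace $L$ is in general position is a limit of full pseudo-equilibria for $A$.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks on Theorem \ref{T1}}. Statement I) covers every incomplete market with at most four states, and every market with one or two assets. It allows linear, piecewise linear and maxmin expected utilities, as long as they are strictly increasing. Endowments are not perturbed. Hence the statement adds to the Duffie--Shafer theorem for smooth preferences as well, since it also applies at the endowments which that theorem discards.

We do not claim that every pseudo-equilibrium is full, or that equilibria are finite in number. Those are the conclusions of a transversality argument. Our argument uses only two properties of the economy: $\M$ is $\sigma$-compact, and pseudo-equilibria exist.

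The reason Nikodym's phenomenon does not occur is easiest to see with one asset and two goods. Let the asset deliver $(y_s,h_s)$, and let spot prices be proportional to $(z_s,1)$. The assets compatible with a given $m$ form a subspace of codimension $S-1$. The rank drops only if $z_s=-h_s/y_s$ for all $s$. If this happens for a set of assets of positive measure, then $z$ ranges over a set of dimension $S$. The family of subspaces involved thus has one more dimension than their codimension. We turn this surplus into decay of a Fourier transform, and the decay forces the subspaces to meet the given set of assets again, at points of higher rank.

\subsection{Infinite Horizon: A Bond and a Stock}
Let $D$ be an infinite event tree with root $\xi_0$. A node $\xi$ has a date $t(\xi)$, a predecessor $\xi^-$ if $\xi\neq\xi_0$, and a finite set $\xi^+$ of at least two immediate successors. We write $\eta>\xi$ if $\eta$ is a strict descendant of $\xi$. For a process $w$, we write $w(\xi^+)=(w(\eta))_{\eta\in\xi^+}$.

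There are $n\ge1$ goods at each node. Consumer $i$ maximizes
\[\sum_{\xi\in D}a_i(\xi)u_i(x(\xi)),\qquad a_i(\xi)=\beta_i^{t(\xi)}\pi_i(\xi),\]
where $0<\beta_i<1$ and $\pi_i(\xi)>0$ is the consumer's probability of reaching $\xi$. The function $u_i:\R^n_+\to\R$ is continuous, concave and strictly increasing, with $u_i(0)=0$. All coordinates of all endowments $\omega_i(\xi)$ lie between two positive constants.

Two assets are traded in zero net supply. A one-period bond, with price $q(\xi)$, delivers the bundle $\one$ at each successor of $\xi$. A perpetual stock, with price $Q(\xi)$, pays dividends $d(\xi)\in\R^n_{++}$. We assume that $\log d$, taken coordinatewise, belongs to $\ell^\infty=\ell^\infty(D;\R^n)$. Spot prices satisfy $p(\xi)\cdot\one=1$. A plan $(x,\phi,\theta)$, with $x\ge0$ and zero initial holdings, is admissible if
\[p(\xi)\cdot(x(\xi)-\omega_i(\xi))+q(\xi)\phi(\xi)+Q(\xi)\theta(\xi)\le\phi(\xi^-)+\big(p(\xi)\cdot d(\xi)+Q(\xi)\big)\theta(\xi^-)\]
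at every node and the process $q\phi+Q\theta$ is bounded below. In an {\bf equilibrium}, each consumer chooses an optimal admissible plan and all markets clear. The equilibrium has {\bf no bubble} if some positive process $\lambda$ satisfies
\[\lambda(\xi)q(\xi)=\sum_{\eta\in\xi^+}\lambda(\eta),\qquad\lambda(\xi)Q(\xi)=\sum_{\eta>\xi}\lambda(\eta)\,p(\eta)\cdot d(\eta).\]

A Borel subset of $\ell^\infty$ is {\bf shy} if some compactly supported probability measure assigns zero to all its translates. A set is {\bf prevalent} if its complement is contained in a shy set (Hunt et al., 1992). Prevalent sets are dense, and in finite dimensions prevalence means full Lebesgue measure.

\begin{thm}\label{T2}
Fix any tree, preferences and endowments as above. The set of $\log d\in\ell^\infty$ for which there is an equilibrium with no bubble is prevalent.
\end{thm}

\noindent{\bf Remarks on Theorem \ref{T2}}. Here the rank drops at $\xi$ when the stock is riskless over the next period. Since resale prices are endogenous, this can happen even with one good. Smooth utilities do not remove the difficulty. One can find a full equilibrium for each generic truncation, but rank may be lost as the horizon grows. We avoid this limit by working at one node of the infinite economy at a time. For prevalent dividends, the pseudo-equilibria that have full rank at a given node are open and dense among all pseudo-equilibria. Baire's theorem then handles all nodes at once.

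\section{Comparison with Related Literature}
Duffie and Shafer (1985, 1986) introduced pseudo-equilibria and proved generic existence for smooth economies with a finite horizon. Husseini et al. (1990) and Hirsch et al. (1990) isolated the underlying fixed point theorem on Grassmannians. Later results, such as Bottazzi (1995) and de Boisdeffre (2018), widen the class of assets or the information structure and retain smooth preferences. When $J\ge S$, generic existence follows from the Arrow--Debreu theorem; see Magill and Shafer (1990).

Without smoothness, Bich and Cornet (2009) proved that pseudo-equilibria exist, even for nonordered preferences. This gives equilibria for a dense set of asset structures, since a small change of $A$ makes any given pseudo-equilibrium full. Busch and Govindan (2004) showed that perturbing endowments need not restore existence. Theorem \ref{T1} shows that, in the cases it covers, almost every perturbation of payoffs does. We know of no earlier result of this kind for general convex preferences with $J<S$.

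For an infinite horizon, existence with short-lived numeraire assets is due to Magill and Quinzii (1994) and Levine and Zame (1996). With long-lived assets, Magill and Quinzii (1996) and Hern\'andez and Santos (1996) proved existence for a dense set of payoffs. They allow more general preferences and asset markets than we do. Theorem \ref{T2} obtains the stronger conclusion for the bond--stock market, which is common in applications such as Heaton and Lucas (1996). The existence of pseudo-equilibria is not our contribution. Lemma \ref{L1} uses the device of Cass (2006), and Step 1 of the proof of Theorem \ref{T2} follows the truncation and impatience arguments of the papers just cited. We include both to have the exact forms that we need.

On the analytic side, Falconer (1986) constructed Nikodym sets for planes of every dimension, so some special structure is needed to exclude them. Chang et al. (2026) study which families of planar curves admit such sets. That a surplus of dimension gives positive measure is a principle from projection theory; see Kaufman (1968) and Falconer and Mattila (2016). We need more, namely that the union of our subspaces meets a prescribed set. For this we separate high and low frequencies, as in Guth et al. (2019). Lemma \ref{L2} is an $L^2$ overlap estimate in the manner of C\'ordoba (1977), in which averaging over lengths removes the usual logarithmic loss. Lemma \ref{L3} uses the nested counting familiar from the study of porous sets.

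\section{Conclusion}
We proved that nonexistence of equilibrium is negligible in two settings where the transversality theorem does not apply. These are convex two-period economies with $J\le2$ or $J=S-1$, and infinite-horizon economies with a bond and a stock. In both, only asset payoffs are perturbed.

Three questions remain open. The first is the two-period case with $3\le J\le S-2$, where we cannot treat subspaces that are not in general position. The second is the infinite-horizon case with several stocks. The third is whether the exceptional set in Theorem \ref{T1} can be taken to be closed.

\section{Proofs}
\subsection{Mathematical Preliminary}
The first fact is a special case of the main theorem of Bich and Cornet (2004).

\begin{fact}\label{F1}
Let $X$ be a nonempty compact convex subset of a Euclidean space. Let $\mathcal G=\prod_k\mathcal G_k$ be a finite product, where $\mathcal G_k$ is the Grassmannian of $J$-dimensional subspaces of $\R^{N_k}$. Let $F$ be an upper hemicontinuous correspondence from $X\times\mathcal G$ to $X$ with nonempty compact convex values, and let $f_{k1},\dots,f_{kJ}:X\times\mathcal G\to\R^{N_k}$ be continuous. Then some $(x,L)$ satisfies $x\in F(x,L)$ and $f_{kj}(x,L)\in L_k$ for all $k,j$.
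\end{fact}

The next fact combines the Jankov--von Neumann theorem with Lusin's theorem (Kechris, 1995).

\begin{fact}\label{F2}
Let $E\subset\R^N$ be a Borel set of positive measure and $Y$ a Polish space. Let $\Gamma\subset E\times Y$ be a Borel set that projects onto $E$. Then some continuous function, defined on a compact subset of $E$ of positive measure, has its graph in $\Gamma$.
\end{fact}

To {\bf shrink} a set means to replace it by a compact subset of positive measure.

\begin{fact}[Hunt et al., 1992]\label{F3}
A countable union of shy sets is shy. A Borel set is shy if there is a finite-dimensional subspace all of whose translates meet it in Lebesgue null sets.
\end{fact}

Let $\mathbb G_k=(\R_{++}\times\R)^k$ be the group of $k$-tuples of maps $z\mapsto b_iz+h_i$.

\begin{fact}\label{F4}
Let $\mathbb G_k$ act smoothly on an open set $\Omega\subset\R^N$, and let $K\subset\Omega$ be compact with positive measure. Then $\{g:gx^\circ\in K\}$ has positive measure for some $x^\circ\in\Omega$.
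\end{fact}

This is Fubini's theorem, since $\vol(g^{-1}K)>0$ for every $g$.

Fix an even Schwartz probability density $\varphi$ on $\R$ that is positive on $[-1,1]$ and whose characteristic function vanishes outside $[-1,1]$. One may take the normalized square of the Fourier transform of an even nonnegative bump function on $[-1/2,1/2]$. To {\bf smooth} a random vector that is uniform on a cube $[-R,R]^k$ means to replace it by $R$ times a vector of independent variables with density $\varphi$. The original density is at most a constant, depending only on $k$, times the smoothed one. Let $\Phi_\delta$ be the smoothed density of the cube $[-\delta,\delta]^N$.

\begin{fact}\label{F5}
Let $K\subset\R^N$ be compact, and let $\mu$ be a probability measure with $\mu(K)=0$. Then, with $C$ depending only on $K$,
\begin{equation}\label{PL}
\big((\mu*\Phi_\delta)(K)\big)^2\le C\int|\hat\mu(\Xi)|^2\min\{1,\delta|\Xi|\}^2\,d\Xi.
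\end{equation}
\end{fact}

Indeed, if the integral is finite, then $\mu$ has a density in $L^2$. Apply the Cauchy--Schwarz inequality and Plancherel's theorem to $\int_K(\mu*\Phi_\delta-\mu)$.

\subsection{Proof of Fundamental Lemmas}
We begin with the existence of pseudo-equilibria on a finite event tree. Let $P$ be a price process in the unit simplex, and let $L(\xi)\subset\R^{\xi^+}$ be a $J$-dimensional subspace for each nonterminal $\xi$. Let $B_i(P,L)$ be the set of $x\ge0$ for which some process $w$, with $w(\xi_0)=0$ and $w(\xi^+)\in L(\xi)$, satisfies
\begin{equation}\label{BC}
P(\xi)\cdot(x(\xi)-\omega_i(\xi))+\sum_{\eta\in\xi^+}w(\eta)\le w(\xi)\quad\text{for all }\xi.
\end{equation}
For two periods, this is the set defined in Section 2.

\begin{lem}\label{L1}
Assume (U) on a finite tree. The correspondence $B_i$ is compact-valued and continuous where $P\gg0$. Let $f_{\xi1},\dots,f_{\xi J}$ be continuous maps from the simplex to $\R^{\xi^+}$. Then there is $(x,P,L)$ such that $P\gg0$, $\sum_ix_i=\sum_i\omega_i$, $f_{\xi j}(P)\in L(\xi)$, and each $x_i$ is optimal in $B_i(P,L)$. In addition, $x_1$ is optimal in $\{x\ge0:P\cdot x\le P\cdot\omega_1\}$.
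\end{lem}

\begin{proof}
Summing (\ref{BC}) gives $P\cdot x\le P\cdot\omega_i$. Backward induction bounds $w$ below, and forward induction then bounds it above. This gives compactness and upper hemicontinuity. If $(x,w)$ satisfies (\ref{BC}) and $0<\alpha<1$, then $(\alpha x,\alpha w)$ satisfies it strictly. Projecting $\alpha w$ onto nearby subspaces gives lower hemicontinuity.

Restrict consumption to $x\le2\sum_i\omega_i$ and prices to $P\ge\varepsilon\one$. Give consumer 1 the budget $P\cdot x\le P\cdot\omega_1$ and the others $B_i(P,L)$. Let $P$ maximize the value of the excess demand $Z$. Fact \ref{F1} gives a fixed point, at which $P'\cdot Z\le P\cdot Z\le0$ for all permitted $P'$. Take a limit as $\varepsilon\to0$. Then $Z\le0$, so the bounds on consumption are slack. Since $P\cdot\omega_1>0$, consumer 1 still optimizes, which forces $P\gg0$. By continuity the others optimize too. All constraints bind, so $P\cdot Z=0$ and $Z=0$. Thus $x_1\in B_1(P,L)$, with $w_1=-\sum_{i\ge2}w_i$.

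It remains to remove the bounds. Suppose that $y$ is affordable and $u_i(y)>u_i(x_i)$. Choose $\alpha<1$ with $u_i(\alpha y)>u_i(x_i)$. For small $t>0$,
\[u_i((1-t)x_i+ty)>u_i((1-t)x_i+t\alpha y)\ge u_i(x_i),\]
which contradicts optimality within the bounds.
\end{proof}

The remaining lemmas are purely geometric. In them, $M$ runs over the large integers, and $C$ denotes positive constants that do not depend on $M$.

A sequence of random vectors $X_M\in\R^N$ is {\bf diffuse} if $\sup_M\Pr(X_M\in E)\to0$ as $\vol(E)\to0$. Adding an independent random vector preserves this property. If $K$ is compact, then $\vol\{x\notin K:\operatorname{dist}(x,K)\le r\}\to0$ as $r\to0$. Therefore,
\begin{equation}\label{IN}
X_M\text{ diffuse and }\operatorname{dist}(X_M,K)\to0\text{ uniformly}\quad\Longrightarrow\quad\Pr(X_M\in K)\to1.
\end{equation}

Given $\varepsilon>0$, put $R_0=M^{-2\varepsilon}$, and let $\mathcal R$ be the set of powers of 2 in $[R_0,M^{-\varepsilon}]$. Then $\#\mathcal R\ge(\log M)/C$. A {\bf spread} vector or matrix is obtained by drawing $R$ uniformly from $\mathcal R$ and then drawing all entries independently and uniformly from $[-R,R]$. We smooth it conditionally on $R$. The characteristic function of the result vanishes at arguments of norm greater than $1/R_0$.

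\begin{lem}\label{L2}
Fix $\varepsilon,\Lambda>0$ and put $\delta=M^{-\Lambda}$. Let $X_M=(x,y,h)$ be diffuse, where $y$ is an $a\times J$ matrix and $h\in\R^J$ is a row. Let $z\in\R^a$ be a random vector with $|z|\le C$, which may depend on $X_M$ in any way. Let $w$ be a spread $a\times J$ matrix and let $\zeta$ be uniform on $[-\delta,\delta]^J$, independent of each other and of $(X_M,z)$. Then $(x,\,y+w,\,h-z^Tw+\zeta)$ is diffuse.
\end{lem}

\begin{proof}
The vector $X_M$ has a density, which exceeds $B$ on a set of volume at most $1/B$. After discarding an event whose probability is uniformly small for large $B$, we may assume that the density is at most $B$. By the Cauchy--Schwarz inequality, it suffices to show that the new density has squared $L^2$ norm at most $CB$.

Fixing $x$, we are reduced to the following claim. Let $\nu$ be a finite measure on triples $(y,h,z)$, of mass $\|\nu\|$, whose $(y,h)$-marginal has density at most $B$. Then the resulting density $g$ satisfies $\int g^2\le CB\|\nu\|$.

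We have $g=(\#\mathcal R)^{-1}\sum_Rg_R$, where
\[g_R(y'',h'')=(2R)^{-aJ}(2\delta)^{-J}\,\nu\{|y''-y|\le R,\ |h''-h+z^T(y''-y)|\le\delta\}.\]
For two triples, put $e=h'-h+z^T(y'-y)$ and $\alpha=|z'-z|$. Let $R'\le R$, and let $w'$ be uniform on the cube of radius $R'$. Evaluating $g_R$ at $(y'+w',\,h'-z'^Tw'+\zeta)$ gives
\[\int g_Rg_{R'}\le CR^{-aJ}\iint_{|y'-y|\le2R}\delta^{-J}\Pr\big(|e-(z'-z)^Tw'|\le2\delta\big)\,d\nu\,d\nu.\]
The $J$ entries of $(z'-z)^Tw'$ are independent and bounded by $a\alpha R'$. If $\alpha>0$, their densities are at most $1/(2\alpha R')$. So the integrand is at most $C(\delta+\alpha R')^{-J}$, and it vanishes unless $|e|\le2\delta+a\alpha R'$.

Sum over $R'$. The terms with $\alpha R'>\delta$ are bounded by a geometric series, and there are at most $\#\mathcal R$ other terms. The sum is therefore at most
\[C(\delta+|e|)^{-J}1_{\{|e|\le C\}}+C\,\#\mathcal R\,\delta^{-J}1_{\{|e|\le C\delta\}}.\]
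This bound does not involve $z'$, and its integral over $h'$ is at most $C(\log(1/\delta)+\#\mathcal R)\le C\#\mathcal R$. Using the density bound for $(y',h')$, we obtain
\[\sum_{R'\le R}\int g_Rg_{R'}\le CB\|\nu\|\,\#\mathcal R.\]
Summing over $R$ and dividing by $(\#\mathcal R)^2$ proves the claim.
\end{proof}

\begin{lem}\label{L3}
Let $K\subset\R^N$ be compact, and let $X_M$ be diffuse with $\operatorname{dist}(X_M,K)\to0$ uniformly. Let $\kappa$ be a random vector with $|\kappa|=\kappa_1=1$, which may depend on $X_M$ in any way. For each large $M$ there is $\delta\in\{M^{-2},\dots,M^{-4N-1}\}$ such that
\[\Pr(X_M+c\kappa+\zeta\in K)\ge M^{-1/4}/C.\]
Here $c$ and $\zeta$ are uniform on $[-M\delta,M\delta]$ and $[-4\delta,4\delta]^N$, independent of each other and of $(X_M,\kappa)$.
\end{lem}

\begin{proof}
A cube of level $l$ is a set $M^{-l}(k+[0,1)^N)$ with index $k\in\mathbb Z^N$. Its parent is the cube of level $l-1$ that contains it. Call a cube heavy if $K$ fills at least half of it. By (\ref{IN}), Lebesgue's density theorem and diffuseness, with probability tending to one $X_M$ lies in $K$ and its cubes of levels $2,\dots,4N+1$ are all heavy.

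Let $v\in M^{-1}\mathbb Z^N$ satisfy $|v|=v_1=1$. Put two cubes with the same parent in the same $v$-class if they have the same value of $k-\lfloor k_1v\rfloor$. A parent contains at most $(2M)^{N-1}$ classes, and the cubes in a class have distinct values of $k_1$. Call a heavy cube $v$-poor if its class contains fewer than $M^{3/4}$ heavy cubes.

The $v$-poor cubes fill at most a fraction $2^NM^{-1/4}$ of each parent. Hence the points of $K$ whose cubes are $v$-poor at all $4N$ levels form a set of volume at most $CM^{-N}$. There are $(2M+1)^{N-1}$ choices of $v$, so the union of these sets has volume at most $C/M$. Thus $X_M$ avoids this union with probability tending to one.

Choose $v$ with $|v-\kappa|\le1/M$. For some nonrandom level $l$, with probability at least $1/(8N)$, the cube of $X_M$ at level $l$ is heavy and not $v$-poor. Put $\delta=M^{-l}$ and condition on such a value of $(X_M,\kappa)$. Let $k$ be the index of the cube of $X_M$, let $k'$ be the index of a heavy cube in its class, and put $j=k'_1-k_1$. Then $|j|<M$ and $|k'-k-jv|<1$. Whenever $|c-j\delta|\le\delta/2$, the second cube is contained in $X_M+c\kappa+[-4\delta,4\delta]^N$. There are at least $M^{3/4}$ such values of $j$. The conditional probability of landing in $K$ is therefore at least $M^{3/4}\cdot(2M)^{-1}\cdot\frac12\,8^{-N}$.
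\end{proof}

The next lemma is the main estimate. Fix $a\ge1$, $0\le r<k$, and $(a+1)\times r$ matrices $T_1,\dots,T_k$. For $z\in(\R^a)^k$ and $X=(y_i,h_i)_{i=1}^k\in(\R^a\times\R)^k$, put
\[v(z,X)=(z_i\cdot y_i+h_i)_{i=1}^k,\]
and let $G(z)$ be the $k\times r$ matrix with rows $(z_i^T,1)T_i$.

\begin{lem}\label{L4}
Let $K\subset(\R^a\times\R)^k$ be compact with positive measure, and let $z:K\to(\R^a)^k$ and $\kappa:K\to\R^k$ be continuous. Suppose that for every $X\in K$, with $G=G(z(X))$:
\begin{enumerate}[i)]
\item $\rank G=r$ and $v(z(X),X)\in\spn G$;
\item if $I$ indexes $r$ independent rows of $G$ and $j\notin I$, then $I\cup\{j\}$ indexes independent rows of $(G,\kappa(X))$.
\end{enumerate}
Then there are $X,X'\in K$ and $c\ne0$ such that
\[v(z(X),X')-c\kappa(X)\in\spn G(z(X)).\]
\end{lem}

\begin{proof}
Suppose not. Shrink $K$ so that the family $\mathcal B$ of sets $I$ in ii) does not depend on $X$. By compactness, the determinants that are nonzero by i) and ii) are bounded away from zero. After shrinking again, relabeling, and rescaling $\kappa$, we may assume that $|\kappa|=\kappa_1=1$. Put $N=(a+1)k$ and $\varepsilon=1/(8N+16)$.

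\smallskip\noindent{\bf Step 1} (a lower bound). Let $X$ be uniform on $K$. Let $w_1,\dots,w_k\in\R^a$ be spread and let $t$ be uniform on $[-R_0,R_0]^r$, all independent. For a scalar $c$, define $X'$ by
\begin{equation}\label{MV}
X'_i=X_i+(w_i,\,-z_i(X)\cdot w_i)+T_it+(0,\,c\kappa_i(X)).
\end{equation}
Then $v(z(X),X')-c\kappa(X)\in\spn G(z(X))$. So $X'\notin K$ whenever $c\ne0$.

First take $c=0$, and add to each $h'_i$ an independent uniform noise of radius $M^{-4N-1}$. The result is diffuse, by $k$ applications of Lemma \ref{L2} with $J=1$. It lies within $CM^{-\varepsilon}$ of $K$. Apply Lemma \ref{L3} to it, with the direction $((0,\kappa_i(X)))_i$ and with $h_1$ as the first coordinate. This gives a scale $\delta$. Put $\rho=M\delta$.

The sum of all the noise terms is supported in $[-5\delta,5\delta]^N$ and has density at most $(8\delta)^{-N}$. This density is thus at most $C\Phi_{5\delta}$. Let $\mu$ be the law of (\ref{MV}) when $c$ is independent and uniform on $[-\rho,\rho]$, and $w_i$, $t$ and $c$ are then smoothed. We have shown that
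\begin{equation}\label{LOW}
\mu(K)=0,\qquad(\mu*\Phi_{5\delta})(K)\ge M^{-1/4}/C.
\end{equation}

\smallskip\noindent{\bf Step 2} (a bound on $\hat\mu$). Write $\Xi=(\sigma_i,\tau_i)_i$, with $\sigma_i$ dual to $y_i$ and $\tau_i$ dual to $h_i$. Given $X$, the characteristic function of $X'$ vanishes unless
\begin{equation}\label{SUP}
|\sigma_i-\tau_iz_i(X)|\le\frac1{R_0}\ \text{ for all }i,\qquad|G(z(X))^T\tau|\le\frac C{R_0},\qquad|\kappa(X)\cdot\tau|\le\frac1\rho.
\end{equation}
The first condition comes from $w_i$ and the third from $c$. The variable $t$ gives $|\sum_iT_i^T(\sigma_i,\tau_i)|\le1/R_0$, which together with the first condition yields the second. Let $K_\Xi$ be the set of $X\in K$ that satisfy (\ref{SUP}). Then $|\hat\mu(\Xi)|\le C\vol(K_\Xi)$.

Put $\alpha_i=R_0^{-1}(1+|\tau_i|)^{-1}$, and let $I=I(\tau)$ maximize $\prod_{i\in I}(1+|\tau_i|)$ over $\mathcal B$. We claim that
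\begin{equation}\label{VOL}
\vol(K_\Xi)\le C\prod_{j\notin I}\alpha_j.
\end{equation}
Fix $X^\circ\in K_\Xi$ and put $z^\circ=z(X^\circ)$. For $X\in K_\Xi$, (\ref{SUP}) and the boundedness of $z$ give $|z_i(X)-z_i^\circ|\le C\alpha_i$. By i), $v(z(X),X)=G(z(X))\theta$ for some $\theta$ with $|\theta|\le C$. Writing $G_i$ for row $i$, we obtain
\[|v_i(z^\circ,X)-G_i(z^\circ)\theta|\le C\alpha_i\quad\text{for all }i.\]
For $j\notin I$, write $G_j(z^\circ)=\sum_{i\in I}\gamma_{ji}G_i(z^\circ)$, where $|\gamma_{ji}|\le C$. If $\gamma_{ji}\ne0$, then replacing $i$ by $j$ in $I$ gives a member of $\mathcal B$, and maximality implies $\alpha_i\le\alpha_j$. Therefore,
\[\Big|v_j(z^\circ,X)-\sum_{i\in I}\gamma_{ji}v_i(z^\circ,X)\Big|\le C\alpha_j.\]
Given $y_1,\dots,y_k$ and $(h_i)_{i\in I}$, this confines $h_j$ to an interval of length $C\alpha_j$. This proves (\ref{VOL}).

\smallskip\noindent{\bf Step 3} (integration). Let $\lambda\ge C_1/R_0$, where $C_1$ is a large constant. By Step 2,
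\[\int_{\lambda\le|\tau|<2\lambda}|\hat\mu|^2\,d\Xi\le C\int_K\int_{\lambda\le|\tau|<2\lambda}1_{K_\Xi}(X)\prod_{j\notin I(\tau)}\alpha_j\,d\Xi\,dX.\]
Fix $X$. Integration over $\sigma$ contributes $CR_0^{-ak}$. The second condition in (\ref{SUP}) gives $|\tau|\le C(\max_{j\notin I}|\tau_j|+1/R_0)$. So some $j\notin I$ has $|\tau_j|\ge\lambda/C$, and hence $\alpha_j\le C/(R_0\lambda)$.

Split the integral according to the pair $(I,j)$. By ii) and the last two conditions in (\ref{SUP}), once the other coordinates of $\tau$ are fixed, those in $I\cup\{j\}$ range over a set of volume at most $CR_0^{-r}/\rho$. For each of the other $k-r-1$ coordinates, $\int_{-2\lambda}^{2\lambda}\alpha_l\,d\tau_l\le C(\log\lambda)/R_0$. Hence
\[\int_{\lambda\le|\tau|<2\lambda}|\hat\mu|^2\,d\Xi\le CR_0^{-N}\,\frac{(\log\lambda)^k}{\rho\lambda}.\]
On the support of $\hat\mu$ we have $|\Xi|\le C(|\tau|+1/R_0)$. In particular, the region $|\tau|<C_1/R_0$ contributes at most $C\delta^2R_0^{-N-2}$ to the integral in (\ref{PL}). Summing over $\lambda=2^lC_1/R_0$, $l\ge0$, we get
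\[\big((\mu*\Phi_{5\delta})(K)\big)^2\le CR_0^{-N-2}\,\frac\delta\rho\,(\log M)^k=CM^{-3/4}(\log M)^k.\]
By (\ref{LOW}), the left side is at least $M^{-1/2}/C$. This is a contradiction for large $M$.
\end{proof}

\begin{lem}\label{L5}
Let $k\ge1$ and $e\in\{0,1\}^k$, and let $K\subset\mathbb G_k$ be compact with positive measure. Let $z,\kappa:K\to\R^k$ and $\theta:K\to\R$ be continuous. Suppose that at every $g=(b_i,h_i)_i\in K$,
\[b_iz_i(g)+h_i=\theta(g)e_i,\qquad\kappa_i(g)\ne0\qquad\text{for all }i,\]
and that the numbers $\kappa_i(g)$ with $e_i=1$ are distinct. Then there are $g,g'\in K$ and $c\ne0$ such that
\[b'_iz_i(g)+h'_i=\theta(g)e_i+c\kappa_i(g)\qquad\text{for all }i.\]
\end{lem}

\begin{proof}
Add an index $0$, with $e_0=1$, $\kappa_0=0$ and $z_0=\theta$. To $g\in K$ and $(b_0,h_0)\in[1,2]\times[0,1]$, assign the point $X$ with
\[X_0=(b_0,h_0),\qquad X_i=(b_0b_i,\ b_0h_i+h_0e_i)\quad(i\ge1).\]
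This assignment is the restriction of a diffeomorphism, so its image is compact with positive measure. Apply Lemma \ref{L4} to the image, with $a=r=1$ and $T_i=(0,e_i)^T$. Then $G=e$ and $v(z,X)=(b_0\theta+h_0)e$, so i) holds. Condition ii) says that $\kappa_j\ne e_j\kappa_i$ whenever $e_i=1$ and $j\ne i$, and this holds by assumption.

We obtain $g,g'\in K$, a pair $(b'_0,h'_0)$, and numbers $t$ and $c'\ne0$ such that
\[b'_0\theta(g)+h'_0=t,\qquad b'_0\big(b'_iz_i(g)+h'_i\big)+h'_0e_i=te_i+c'\kappa_i(g).\]
Substitute the first equation into the second, and put $c=c'/b'_0$.
\end{proof}

\begin{lem}\label{L6}
Let $K\subset\R^{a\times J}\times\R^J$ be compact with positive measure, and let $z:K\to\R^a$ be continuous. Suppose that for some $\gamma\in(0,1]$,
\[\vol\{X\in K:|z(X)-z^\circ|\le\alpha\}\le C\alpha^{J+\gamma}\qquad\text{for all }z^\circ\text{ and all }\alpha\in(0,1].\]
Then the set of $(X,w)\in K\times\R^{a\times J}$ with $X+(w,-z(X)^Tw)\in K$ has positive measure.
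\end{lem}

\begin{proof}
Put $N=(a+1)J$, $\varepsilon=\gamma/(4N+8)$ and $\delta=1/M$. Let $\mu$ be the law of $X+(w,-z(X)^Tw)$, where $X$ is uniform on $K$ and $w$ is an independent smoothed spread matrix. If the conclusion fails, then $\mu(K)=0$. With $w$ unsmoothed and a uniform noise of radius $\delta$ added to every coordinate, this vector is diffuse by Lemma \ref{L2}. So (\ref{IN}) gives $(\mu*\Phi_\delta)(K)\ge1/C$.

Given $X$, the characteristic function at $(\sigma,\tau)\in\R^{a\times J}\times\R^J$ vanishes unless $|\sigma-z(X)\tau^T|\le1/R_0$. This confines $z(X)$ to a cube of radius $1/(R_0|\tau|)$. Integrating as in Step 3 above, we find for $\lambda\ge1/R_0$ that
\[\int_{\lambda\le|\tau|<2\lambda}|\hat\mu|^2\le CR_0^{-aJ}\lambda^J(R_0\lambda)^{-J-\gamma}\le CR_0^{-N-1}\lambda^{-\gamma}.\]
The region $|\tau|<1/R_0$ contributes at most $C\delta^2R_0^{-N-2}$ to the integral in (\ref{PL}). So that integral is at most $CR_0^{-N-2}\delta^\gamma=CM^{-\gamma/2}$, a contradiction.
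\end{proof}

\subsection{Proof of Theorem \ref{T1}}
{\bf Step 1} (reduction). By Lemma \ref{L1}, every $A$ has a pseudo-equilibrium. By the same lemma and the maximum theorem, $\M$ is closed relative to $\{p\gg0\}$. Hence its open subsets are $\sigma$-compact.

Let $O\subset\M$ be open. For statement II), assume also that all its members have $L$ in general position, which is an open condition. Let $E_r$ be the set of $A$ that have a pseudo-equilibrium in $O$ with $\rank V(p,A)\ge r$. This set is $\sigma$-compact. It suffices to show that $E_r\setminus E_{r+1}$ is null for each $r<J$. For then $E_0\setminus E_J$ is null, and the theorem follows by letting $O$ run over a countable base.

Suppose that $E_r\setminus E_{r+1}$ is not null. By Fact \ref{F2}, it contains a compact set $K$ of positive measure on which there is a continuous choice $m(A)=(x,p,L)\in O$ of a pseudo-equilibrium for $A$ with $\rank V(p,A)=r$. In each case below, we contradict $K\cap E_{r+1}=\emptyset$ by finding $A,A'\in K$ such that, for $(x,p,L)=m(A)$,
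\begin{equation}\label{GOAL}
\spn V(p,A')\subset L,\qquad\rank V(p,A')>r.
\end{equation}

\smallskip\noindent{\bf Step 2} (general position). Shrink $K$ and relabel the assets so that the first $r$ columns of $V(p,A)$ are independent. By Fubini's theorem, we can fix the payoffs of all assets but the $(r+1)$-th so that the section of $K$ has positive measure. Let $X$ denote the payoff of that asset, and let $T_s$ consist of the first $r$ columns of $A_s$.

Write $p_s=p_{sn}(z_s,1)$ and divide coordinate $s$ of $\R^S$ by $p_{sn}$. The first $r+1$ columns of $V$ become $(G(z),v(z,X))$, and $L$ becomes a subspace $\tilde L$ in general position. Condition i) of Lemma \ref{L4} holds, with $k=S$ and $a=n-1$.

For each pair $(I,j)$ in condition ii), the corresponding minor of $(G,\kappa)$ is a linear function of $\kappa\in\tilde L$. It is not identically zero, because $\tilde L$ projects onto any $r+1\le J$ coordinates. So some $\kappa\in\tilde L$ satisfies ii). By Fact \ref{F2}, after shrinking we may take $\kappa$ continuous in $X$. Lemma \ref{L4} now gives (\ref{GOAL}).

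\smallskip\noindent{\bf Step 3} ($J\le2$). Let $v$ be the first column of $V(p,A)$ if $J=2$, and let $v=0$ if $J=1$. If $r=1$, shrink $K$ and relabel the assets so that $v\ne0$. In all cases the last column equals $\theta v$, where we take $\theta=0$ if $r=0$. By Fact \ref{F2}, after shrinking we may choose $\ell\in L\setminus\R v$ continuously in $A$.

Let $B_s=A_s^1$ if $v_s\ne0$, and let $B_s=(1,0,\dots,0)$ otherwise. Then $p_s\cdot B_s\ne0$. Put $\kappa_s=\ell_s/(p_s\cdot B_s)$, and partition the states with $\kappa_s\ne0$ into blocks $i=1,\dots,k$ as follows. States with $v_s\ne0$ are grouped by the value of $\kappa_s$, and these blocks have $e_i=1$. Each state with $v_s=0$ is a block by itself, with $e_i=0$. Shrink $K$ so that the support of $v$ and this partition do not depend on $A$. Let $\kappa_i$ be the value of $\kappa_s$ on block $i$.

Let $\mathbb G_k$ act on asset structures by replacing $A_s^J$ with $b_iA_s^J+h_iB_s$ for $s$ in block $i$. By Fact \ref{F4}, there are $A^\circ$ and a compact set $K^\circ\subset\mathbb G_k$ of positive measure such that $gA^\circ\in K$ for all $g\in K^\circ$. For such $g$, evaluate $p,v,\ell,\theta,\kappa$ at $gA^\circ$. For $s$ in block $i$,
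\[b_i\,\frac{p_s\cdot(A^\circ)^J_s}{p_s\cdot B_s}+h_i=\theta e_i.\]
The fraction is therefore the same throughout the block. Call it $z_i(g)$.

Lemma \ref{L5} gives $g,g'\in K^\circ$ and $c\ne0$. Put $A=gA^\circ$ and $A'=g'A^\circ$. The last column of $V(p,A')$ equals $\theta v_s+c\ell_s$ in every state that belongs to a block. The same holds in the other states, where $\ell_s=0$ and $A'_s=A_s$. If $J=2$, the first column is still $v$. This is (\ref{GOAL}).

\smallskip\noindent{\bf Step 4} ($J=S-1$). Let $\nu$ be a nonzero normal vector of $L$. Shrink $K$ so that its support $Y$ is constant, and relabel the states so that $S\in Y$. Normalize $\nu$ by $\nu_Sp_{Sn}=1$, and write $(\nu_sp_s)_{s=1}^S=(z,1)\in\R^{nS}$. Stack $A_1,\dots,A_S$ into one matrix, with last row $h$ and remaining rows $y$. For any $A'=(y',h')$,
\[\spn V(p,A')\subset L\iff h'+z^Ty'=0.\]
Let $\Delta(p,y')$ be the determinant of the first $J$ rows of $V(p,A')$. For each $p\gg0$ it is a nonzero polynomial in $y'$. Put $k=\#Y-1$, and let
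\[\Delta_Y(z,y)=\det\big(\nu_sp_s\cdot A_s^j\big)_{s\in Y\setminus\{S\},\ j\le k},\]
with $\Delta_Y=1$ if $k=0$. After shrinking, $\Delta_Y(z(A),y)$ is either nowhere zero or identically zero on $K$.

Suppose that it is nowhere zero. Then the rows of $V(p,A)$ in $Y\setminus\{S\}$ are independent, and since $r<J$, some state lies outside $Y$. By Fubini's theorem, there is $A\in K$ such that a set of positive measure of changes to $(A_s)_{s\notin Y}$ keeps it in $K$. These changes preserve the inclusion in $L$, and almost all of them make $\Delta\ne0$. This is (\ref{GOAL}).

Suppose that it is identically zero, so that $k\ge1$. We check the hypothesis of Lemma \ref{L6}. At the cost of doubling $\alpha$, we may assume that $z^\circ\in z(K)$. If $A\in K$ and $|z(A)-z^\circ|\le\alpha$, then
\[|h+z^{\circ T}y|\le C\alpha,\qquad|\Delta_Y(z^\circ,y)|\le C\alpha.\]
Given $y$, the first inequality confines $h$ to a set of volume $C\alpha^J$. By Gram--Schmidt orthogonalization, the second implies that some row of the $k\times k$ matrix is within $C\alpha^{1/k}$ of the span of the preceding rows. The entries of that matrix are linear forms in disjoint sets of coordinates of $y$, with norms bounded above and away from zero. So $y$ lies in a set of volume at most $C\alpha^{1/k}$.

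Lemma \ref{L6} thus applies with $\gamma=1/k$. For some $A\in K$, the set of $w$ with $A'=A+(w,-z(A)^Tw)\in K$ has positive measure. Every such $A'$ satisfies the inclusion in (\ref{GOAL}), and almost every one has $\Delta(p,y+w)\ne0$. This is (\ref{GOAL}). \qed

\subsection{Proof of Theorem \ref{T2}}
For constants $C_0>0$ and $\gamma\in(0,1)$ to be chosen, let $\M_\infty$ be the set of $m=(x,p,L,\lambda,w)$ with the following properties for all $i$, $\xi$ and $t$.
\begin{description}
\item{(S1)} $x_i\ge0$, $\sum_ix_i=\sum_i\omega_i$, $p(\xi)\ge0$ and $p(\xi)\cdot\one=1$. The subspace $L(\xi)\subset\R^{\xi^+}$ is two-dimensional and contains $\one$.
\item{(S2)} $\lambda_i(\xi)>0$ and $\sum_{t(\xi)\ge t}\lambda_i(\xi)\le C_0\gamma^t$. The bundle $x_i(\xi)$ maximizes $a_i(\xi)u_i(x)-\lambda_i(\xi)p(\xi)\cdot x$ over $\R^n_+$.
\item{(S3)} For $v\in L(\xi)$, the number $\Pi_\xi(v)=\sum_{\eta\in\xi^+}\lambda_i(\eta)v(\eta)/\lambda_i(\xi)$ does not depend on $i$.
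\item{(S4)} $w_i(\xi_0)=0$, $|w_i(\xi)|\le C_0$, $\sum_iw_i=0$, $w_i(\xi^+)\in L(\xi)$, and
\[p(\xi)\cdot(x_i(\xi)-\omega_i(\xi))+\Pi_\xi(w_i(\xi^+))=w_i(\xi).\]
\end{description}
Feasible bundles lie in a fixed compact set. On it, $u_i\le\bar u$ and $u_i(x+\one)-u_i(x)\ge c_0>0$. By (S2), $\lambda_i(\xi)\ge c_0a_i(\xi)$. It follows that $\M_\infty$ is compact and metrizable in the product topology.

For a bounded process $d$, define the value of the stock, including its current dividend, by
\[W(\xi;m,d)=\frac1{\lambda_1(\xi)}\sum_{\eta\ge\xi}\lambda_1(\eta)\,p(\eta)\cdot d(\eta).\]
By (S2), this is jointly continuous in $m$ and $d\in\ell^\infty$. Call $m$ a pseudo-equilibrium for $d$ if $W(\xi^+;m,d)\in L(\xi)$ for all $\xi$. Call it full at $\xi$ if, in addition, the vector $W(\xi^+;m,d)$ is not constant.

\smallskip\noindent{\bf Step 1}. {\it For suitable $C_0$ and $\gamma$, every $d$ has a pseudo-equilibrium.}

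Truncate the tree at date $T$, and apply Lemma \ref{L1} with $J=2$ and
\[f_{\xi1}(P)=\big(P(\eta)\cdot\one\big)_{\eta\in\xi^+},\qquad f_{\xi2}(P)=\Big(\sum_{\eta'\ge\eta}P(\eta')\cdot d(\eta')\Big)_{\eta\in\xi^+}.\]
The constraints (\ref{BC}) bind, so they determine $w_i$ from $x_i-\omega_i$ linearly, and $\sum_iw_i=0$. They hold strictly at $(x,w)=0$, so the Kuhn--Tucker theorem provides multipliers $\mu_i(\xi)$. These are positive by monotonicity. Stationarity in $w$ means that
\[\sum_{\eta\in\xi^+}(\mu_i(\eta)-\mu_i(\xi))v(\eta)=0\qquad\text{for all }v\in L(\xi).\]
By the last assertion of Lemma \ref{L1}, we may take $\mu_1$ constant. Put $\lambda_i(\xi)=\mu_i(\xi)P(\xi)\cdot\one$, and divide the $\xi$-coordinates of $P$, $w_i$ and $L(\xi^-)$ by $P(\xi)\cdot\one$. On the truncated tree, with $\Pi_\xi=0$ at terminal nodes, this gives $W(\xi^+)\in L(\xi)$ and all of (S1)--(S4) except the two bounds involving $C_0$. We now prove those bounds uniformly in $T$ and $d$.

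Choose $\alpha\in(0,1)$ with $\alpha\bar u\beta_i/(1-\beta_i)<c_0$ for all $i$. Suppose that the saving $\Pi_\xi(w_i(\xi^+))$ is at least $1/\alpha$. Consumer $i$ can then multiply consumption and wealth at all $\eta>\xi$ by $1-\alpha$ and buy the bundle $\one$ at $\xi$. The gain is at least $a_i(\xi)c_0$. By concavity, the loss is at most $a_i(\xi)\alpha\bar u\beta_i/(1-\beta_i)$. This contradicts optimality. Savings are thus bounded above, and since they sum to zero, they are bounded below. Hence $|w_i|\le C_1$ for a constant $C_1$, which we take larger than a lower bound $\omega_*>0$ for the coordinates of the endowments.

Let $\Lambda_t=\sum_{t(\xi)\ge t}\lambda_i(\xi)$. Comparison with $x=0$ in (S2) gives $\lambda_i(\xi)p(\xi)\cdot x_i(\xi)\le a_i(\xi)\bar u$. Multiply the equation in (S4) by $\lambda_i(\xi)$ and sum over $t(\xi)\ge t$. We obtain
\[\omega_*\Lambda_t\le\frac{\bar u\beta_i^t}{1-\beta_i}+C_1(\Lambda_t-\Lambda_{t+1}).\]
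For $t=0$ the last term can be omitted, because $w_i(\xi_0)=0$. So $\Lambda_0$ is bounded and $\Lambda_{t+1}\le(1-\omega_*/C_1)\Lambda_t+C\beta_i^t$. This gives $C_0$ and $\gamma$. A pointwise limit along a subsequence $T\to\infty$ is a pseudo-equilibrium for $d$.

\smallskip\noindent{\bf Step 2}. {\it A pseudo-equilibrium that is full at every node gives an equilibrium with no bubble.}

Put $q(\xi)=\Pi_\xi(\one)$ and $Q(\xi)=\Pi_\xi(W(\xi^+))$. Then $W=p\cdot d+Q$, and the no-bubble condition holds with $\lambda=\lambda_1$. The vectors $\one$ and $W(\xi^+)$ form a basis of $L(\xi)$. So unique portfolios generate the transfers $w_i(\xi^+)$. They sum to zero, and they make $x_i$ admissible.

Let $(y,\phi,\theta)$ be any admissible plan. Multiplying its constraints by $\lambda_i$ and using (S3) gives
\[\sum_{t(\xi)\le T}\lambda_i(\xi)p(\xi)\cdot(y(\xi)-\omega_i(\xi))\le-\sum_{t(\xi)=T}\lambda_i(\xi)(q\phi+Q\theta)(\xi).\]
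The limit superior of the right side is at most zero. For $x_i$, equality holds and the limit is zero. Summing the optimality inequalities in (S2) now shows that $y$ is not better than $x_i$.

\smallskip\noindent{\bf Step 3}. {\it Fix a node $\xi$ and an open set $O\subset\M_\infty$. Let $E(\xi,O)$ be the set of $\log d$ for which $O$ contains a pseudo-equilibrium, but none that is full at $\xi$. Then $E(\xi,O)$ is shy.}

Projection along the compact space $\M_\infty$ maps $F_\sigma$ sets to $F_\sigma$ sets. So $E(\xi,O)$ is a difference of two $F_\sigma$ sets, and it is Borel.

Consider the finite-dimensional subspace of $\ell^\infty$ spanned by the unit vectors at the nodes $\eta\in\xi^+$ and by the processes equal to $\one$ on $\{\eta':\eta'>\eta\}$ and to zero elsewhere, for $\eta\in\xi^+$. Fix a translate of this subspace. Its dividend processes are parametrized by the bundles $d(\eta)$ and by factors $s_\eta>0$ that multiply all dividends after $\eta$. This identifies the translate, by a diffeomorphism, with the positive orthant of $\Omega=(\R_{++}\times\R^n)^{\xi^+}$. By Fact \ref{F3}, it suffices to show that $E(\xi,O)$ meets the translate in a null set.

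Suppose not. By Fact \ref{F2}, the intersection contains a compact set $K\subset\Omega$ of positive measure, on which we can continuously choose a pseudo-equilibrium $m(d)\in O$ and a vector
\[\kappa(d)\in L(\xi)\setminus\{0\}\quad\text{with}\quad\Pi_\xi(\kappa(d))=0.\]
Since $\Pi_\xi(\one)>0$, the vector $\kappa(d)$ is not constant. Since $m(d)$ is not full at $\xi$, we have $W(\xi^+;m(d),d)=\theta(d)\one$ for some continuous $\theta$. Partition the nodes $\eta\in\xi^+$ with $\kappa_\eta\ne0$ into blocks $i=1,\dots,k$ by the value of $\kappa_\eta$. Shrink $K$ so that this partition is constant.

Let $\mathbb G_k$ act on $\Omega$ by $(s_\eta,d(\eta))\mapsto(b_is_\eta,\ b_id(\eta)+h_i\one)$ for $\eta$ in block $i$. For such $\eta$ and every $m$,
\[W(\eta;m,gd)=b_iW(\eta;m,d)+h_i.\]
By Fact \ref{F4}, there are $d^\circ\in\Omega$ and a compact set $K^\circ\subset\mathbb G_k$ of positive measure with $gd^\circ\in K$ for all $g\in K^\circ$. For $\eta$ in block $i$, the number $z_i(g)=W(\eta;m(gd^\circ),d^\circ)$ satisfies $b_iz_i(g)+h_i=\theta(gd^\circ)$, so it depends only on the block. Lemma \ref{L5}, with $e=\one$, gives $g,g'\in K^\circ$ and $c\ne0$. Put $d=gd^\circ$, $d'=g'd^\circ$ and $m=m(d)$. Then
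\[W(\xi^+;m,d')=\theta(d)\one+c\kappa(d),\]
which is a nonconstant vector in $L(\xi)$.

We check the other nodes $\xi'$. If $\xi'\ge\eta$ for some $\eta$ in block $i$, then passing from $d$ to $d'$ multiplies $W(\xi'^+)$ by $b'_i/b_i$, so this vector stays in $L(\xi')$. Below the other successors of $\xi$, nothing changes. Since $\Pi_\xi(\kappa(d))=0$, the value $W(\xi)=p(\xi)\cdot d(\xi)+\Pi_\xi(W(\xi^+))$ does not change either. Hence $W$ is unchanged at every node that is not a strict descendant of $\xi$. Thus $m\in O$ is a pseudo-equilibrium for $d'$ that is full at $\xi$. This contradicts $d'\in K$.

\smallskip\noindent{\bf Step 4}. Let $\xi$ run over $D$, and let $O$ run over a countable base of $\M_\infty$. By Fact \ref{F3}, the union of the sets $E(\xi,O)$ is shy. Take $\log d$ outside this union. By Step 1, the pseudo-equilibria for $d$ form a nonempty compact metrizable space. For each $\xi$, those that are full at $\xi$ form an open subset, which is dense by the choice of $d$. By Baire's theorem, some pseudo-equilibrium is full at every node. Step 2 turns it into an equilibrium with no bubble. \qed

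\section*{References}
\begin{description}
\item{[1]} Bich, P., Cornet, B.: Fixed-point-like theorems on subspaces. Fixed Point Theory Appl. 2004:3, 159-171 (2004)
\item{[2]} Bich, P., Cornet, B.: Existence of pseudo-equilibria in a financial economy. J. Fixed Point Theory Appl. 6, 305-319 (2009)
\item{[3]} de Boisdeffre, L.: Equilibrium in incomplete markets with differential information: a basic model of generic existence. Working paper, hal-02141055 (2018)
\item{[4]} Bottazzi, J.-M.: Existence of equilibria with incomplete markets: the case of smooth returns. J. Math. Econ. 24, 59-72 (1995)
\item{[5]} Busch, L.-A., Govindan, S.: Robust nonexistence of equilibrium with incomplete markets. J. Math. Econ. 40, 641-645 (2004)
\item{[6]} Cass, D.: Competitive equilibrium with incomplete financial markets. J. Math. Econ. 42, 384-405 (2006)
\item{[7]} Chang, A., Chen, M., Guo, S., Shen, M., Yang, T., Zahl, J.: On planar Nikodym-type sets. arXiv:2609.39217 (2026)
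\item{[8]} C\'ordoba, A.: The Kakeya maximal function and the spherical summation multipliers. Amer. J. Math. 99, 1-22 (1977)
\item{[9]} Duffie, D., Shafer, W.: Equilibrium in incomplete markets I: a basic model of generic existence. J. Math. Econ. 14, 285-300 (1985)
\item{[10]} Duffie, D., Shafer, W.: Equilibrium in incomplete markets II: generic existence in stochastic economies. J. Math. Econ. 15, 199-216 (1986)
\item{[11]} Falconer, K. J.: Sets with prescribed projections and Nikodym sets. Proc. London Math. Soc. 53, 48-64 (1986)
\item{[12]} Falconer, K. J., Mattila, P.: Strong Marstrand theorems and dimensions of sets formed by subsets of hyperplanes. J. Fractal Geom. 3, 319-329 (2016)
\item{[13]} Guth, L., Solomon, N., Wang, H.: Incidence estimates for well spaced tubes. Geom. Funct. Anal. 29, 1844-1863 (2019)
\item{[14]} Hart, O. D.: On the optimality of equilibrium when the market structure is incomplete. J. Econ. Theory 11, 418-443 (1975)
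\item{[15]} Heaton, J., Lucas, D. J.: Evaluating the effects of incomplete markets on risk sharing and asset pricing. J. Polit. Econ. 104, 443-487 (1996)
\item{[16]} Hern\'andez, A., Santos, M. S.: Competitive equilibria for infinite-horizon economies with incomplete markets. J. Econ. Theory 71, 102-130 (1996)
\item{[17]} Hirsch, M. D., Magill, M., Mas-Colell, A.: A geometric approach to a class of equilibrium existence theorems. J. Math. Econ. 19, 95-106 (1990)
\item{[18]} Hunt, B. R., Sauer, T., Yorke, J. A.: Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. Bull. Amer. Math. Soc. 27, 217-238 (1992)
\item{[19]} Husseini, S. Y., Lasry, J.-M., Magill, M.: Existence of equilibrium with incomplete markets. J. Math. Econ. 19, 39-67 (1990)
\item{[20]} Kaufman, R.: On Hausdorff dimension of projections. Mathematika 15, 153-155 (1968)
\item{[21]} Kechris, A. S.: Classical Descriptive Set Theory. Springer, New York (1995)
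\item{[22]} Levine, D. K., Zame, W. R.: Debt constraints and equilibrium in infinite horizon economies with incomplete markets. J. Math. Econ. 26, 103-131 (1996)
\item{[23]} Magill, M., Quinzii, M.: Infinite horizon incomplete markets. Econometrica 62, 853-880 (1994)
\item{[24]} Magill, M., Quinzii, M.: Incomplete markets over an infinite horizon: long-lived securities and speculative bubbles. J. Math. Econ. 26, 133-170 (1996)
\item{[25]} Magill, M., Shafer, W.: Characterisation of generically complete real asset structures. J. Math. Econ. 19, 167-194 (1990)
\item{[26]} Nikodym, O.: Sur la mesure des ensembles plans dont tous les points sont rectilin\'eairement accessibles. Fund. Math. 10, 116-168 (1927)
\item{[27]} Radner, R.: Existence of equilibrium of plans, prices, and price expectations in a sequence of markets. Econometrica 40, 289-303 (1972)
\end{description}

\end{document}
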